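\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Bord}{\mathcal{B}ord_n^{\,vol}}
\newcommand{\Hilb}{\mathcal{H}ilb}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

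\begin{center}
{\LARGE Volume-dependent quantum field theory\\[.3em] without Hermiticity}\\[2em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Volume-dependent quantum field theories are functors from bordisms with volume to Hilbert spaces. Runkel and Szegedy identified the two-dimensional ones with commutative regularised Frobenius algebras and decomposed the Hermitian ones into finite-dimensional pieces.

We treat all dimensions $n\ge2$ and do not assume Hermiticity. Every theory determines a family of topological field theories, and on a connected bordism containing a non-separating hypersurface it is their absolutely convergent weighted sum. A condition on the disc alone decides whether the whole theory is weakly isomorphic to their direct sum. In general it is not: on a bounded range of volumes, arbitrary smooth partition functions can be prescribed simultaneously for all closed connected manifolds with $b_1=0$. In particular there are theories which detect the Milnor sphere.

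In two dimensions we find all partition functions of smooth theories with given topological part, and we obtain regularised Frobenius algebras with no finite-dimensional summand.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

A \textsl{volume-dependent QFT}, or \textsl{vQFT}, is a symmetric monoidal functor
\begin{equation}
\Z:\Bord\to\Hilb
\end{equation}
defined on oriented $n$-dimensional bordisms whose components carry a volume, and depending strongly continuously on these volumes. The state spaces may be infinite-dimensional, as happens in 2d Yang-Mills theory.

The first main theorem of Runkel and Szegedy \cite[Thm.\,1.2]{RS} says that vQFTs with $n=2$, called area-dependent QFTs or aQFTs, are the same as commutative regularised Frobenius algebras (RFAs). This turns the classification into an algebraic problem, which they solve for finite-dimensional and for Hermitian RFAs. The latter are direct sums of finite-dimensional ones \cite[Thm.\,1.1]{RS}, an observation they credit to Henriques, and so are all RFAs among their examples. Wedeen \cite{We} studied holomorphic volume-dependent theories in every dimension. In the reflection positive case he obtained self-adjoint Hamiltonians with discrete spectrum, a topological large-volume limit, and a classification for $n=2$. Poinsot's structure theorem for Frobenius semigroups in Hilbert spaces \cite{Po} also takes the coproduct to be the adjoint of the product. We do not know of an earlier decomposition theory for infinite-dimensional vQFTs that does without such a hypothesis.

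\medskip

Here we remove both the restriction on the dimension and the Hermiticity assumption. The algebraic description extends to every $n\ge2$ by a formal argument (Proposition~\ref{prop:equiv}). The work lies in finding out what the resulting objects are.

To each vQFT we attach a discrete set $\Lambda\subset\Cb$ and, for $\lambda\in\Lambda$, a TQFT $\T_\lambda$ with a nilpotent element $N_\lambda\in\T_\lambda(S^{n-1})$. We call this the \textsl{spectral data}. Each pair $(\T_\lambda,N_\lambda)$ is equivalent to a finite-dimensional vQFT $\Z_\lambda$. The projections onto these pieces need not be orthogonal or uniformly bounded, and their images need not span a dense subspace. Nonetheless we have (Theorem~\ref{thm:trace}):

\begin{theorem}\label{thm:A}
Let $\Z$ be any vQFT and $M$ a connected bordism containing a closed non-separating hypersurface, for instance a closed manifold with $b_1(M)>0$. Then for all $a>0$
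\[
\Z(M,a)=\sum_{\lambda\in\Lambda}e^{-a\lambda}\,\T_\lambda(M)\ ,
\]
and the sum converges absolutely in operator norm.
\end{theorem}

Whether such an expansion holds for all connected bordisms is decided by the disc $D$. Call $\Z$ \textsl{tame} if $\sum_\lambda\Z_\lambda(D,a)$ converges absolutely for all $a>0$, \textsl{decomposable} if moreover the sum is $\Z(D,a)$, and \textsl{radical} if $\Lambda=\emptyset$. A \textsl{weak isomorphism} is an isomorphism which is only required to be bounded after a cylinder of positive volume is attached. We show (Theorem~\ref{thm:tame}):

\begin{theorem}\label{thm:B}
A vQFT is tame if and only if it is weakly isomorphic to $\big(\bigoplus_\lambda\Z_\lambda\big)\oplus\Z_\rad$, where the $\Z_\lambda$ obey the bounds \eqref{eq:adm} and $\Z_\rad$ is radical. Weak isomorphism classes of decomposable vQFTs correspond bijectively to equivalence classes of families $(\T_\lambda,N_\lambda)$ obeying these bounds.
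\end{theorem}

Hermitian theories are decomposable. So are all theories with invertible handle and all state-sum theories of \cite{RS}, Hermitian or not (Corollary~\ref{cor:criteria}).

The radical summand has no counterpart among Hermitian or finite-dimensional theories, and our main construction shows how large it can be. Call a vQFT \textsl{smooth} if its cylinder operators depend smoothly on the volume $a>0$. Then (Theorem~\ref{thm:real}):

\begin{theorem}\label{thm:C}
Let $n\ge2$ and $R>0$. For each oriented diffeomorphism class of closed connected $n$-manifolds $M$ with $b_1(M)=0$ choose a smooth function $f_M:\Rb_{>0}\to\Cb$ vanishing on $[R,\infty)$. There is a smooth radical vQFT with $\Z(M,a)=f_M(a)$ for all these $M$ and all $a>0$.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:C} are complementary. Among manifolds with $b_1>0$, vQFTs distinguish exactly as much as TQFTs do. Among those with $b_1=0$, a single vQFT is a complete invariant. For comparison, no TQFT detects the Milnor sphere \cite{GR}, and no unitary TQFT separates homotopy equivalent simply connected 4-manifolds \cite{FK}. Our construction takes the invariants as input, so it gives no new way of computing them.

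In two dimensions the bound on the support can be replaced by an exact condition (Theorem~\ref{thm:2d}):

\begin{theorem}\label{thm:D}
Let $\Z$ be a smooth aQFT. The partition functions of smooth aQFTs with the same spectral data are precisely those which agree with that of $\Z$ in positive genus and differ from it on the sphere by a smooth function $f$ such that, for every $K>0$,
\[
\max_{0\le m\le Ka}|f^{(m)}(a)|\le a^{-Ka}\qquad\text{for all sufficiently large }a\ .
\]
\end{theorem}

It follows that not every commutative RFA is a direct sum of finite-dimensional ones.

\begin{remark}
As in \cite[Sec.\,3.1]{RS}, volume zero is allowed only on components equivalent to identity cylinders. For $n\ge3$ one could allow it on all mapping cylinders. Radical theories then still exist in every dimension, but Theorem~\ref{thm:C} no longer holds for arbitrary $f_M$, see Remark~\ref{rem:mcg}. We leave open which spectral data occur for non-tame theories, and what the exact large-volume condition is for $n\ge3$. For radical theories we describe partition functions, not isomorphism classes.
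\end{remark}

Several ingredients are borrowed. Direct sums of TQFTs and their control by the algebra $\T(S^{n-1})$ go back to \cite{DJ,Sa}. Separating tree-like glueing from self-glueing is the passage from cyclic to modular operads \cite{GK}. Our radical theories combine state spaces generated by null-bordisms \cite{BHMV}, the shift realisation of linear systems theory, and the classical trivial extension $B\oplus B^*$, which makes any finite-dimensional algebra into a Frobenius algebra. Amplitudes that vanish in the presence of non-separating surfaces occur in Kerler's half-projective TQFTs \cite{Ke}. There the composition law is modified, whereas here it holds exactly, because quasinilpotent trace class operators have trace zero.

\medskip

The sections are arranged as follows. Section~\ref{sec:semi} contains the operator theory and Section~\ref{sec:functors} the definitions and the algebraic description. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:spec}, and Theorem~\ref{thm:C} in Section~\ref{sec:rad}. Section~\ref{sec:2d} treats two dimensions.

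\section{Semigroups of trace class operators}\label{sec:semi}

\subsection{Spectral projections}

Throughout this section $(P_a)_{a\ge0}$ is a strongly continuous semigroup on a Hilbert space $A$, with generator $-H$, such that $P_a$ is trace class for $a>0$. If the Laplace transform of a function $g$ continues meromorphically to $\Cb$, we write
\[
[g]_\lambda:=-\Res_{z=\lambda}\int_0^\infty e^{zb}g(b)\,db\ .
\]
For operator-valued $g$ this is applied to matrix elements.

We use the following facts on compact semigroups \cite[Sec.\,V.3]{EN}. The resolvent of $H$ is meromorphic, with finitely many poles in each half plane $\mathrm{Re}\,\lambda\le r$. The operators $E_\lambda:=[b\mapsto P_b]_\lambda$ have finite rank, commute with $P_a$ and satisfy $E_\kappa E_\lambda=\delta_{\kappa\lambda}E_\lambda$. The image of $E_\lambda$ is the generalised $\lambda$-eigenspace of $H$. For each $r\in\Rb$,
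\begin{equation}\label{eq:asym}
\Big\|P_a-\sum_{\mathrm{Re}\,\lambda\le r}P_aE_\lambda\Big\|=O(e^{-ra})\qquad(a\to\infty)\ .
\end{equation}

We also use three facts about a trace class operator $T$ with non-zero eigenvalues $t_i$, listed with algebraic multiplicity \cite[Chs.\,1,\,3]{Si}: Weyl's inequality $\sum|t_i|\le\norm T_1$, Lidskii's theorem $\tr T=\sum t_i$, and the bound $|\det(1+T)|\le e^{\norm T_1}$. By the first,
\begin{equation}\label{eq:weyl}
\sum_{\lambda:\,E_\lambda\ne0}e^{-a\,\mathrm{Re}\,\lambda}\le\norm{P_a}_1<\infty\ .
\end{equation}

\subsection{Partial traces and matrix elements}

Let $G_a:A\otimes\mathcal H\to A\otimes\mathcal K$, $a>0$, be bounded operators with
\[
G_{a+b}=G_a\circ(P_b\otimes\id)=(P_b\otimes\id)\circ G_a\ .
\]
For $v\in\mathcal H$ and $w\in\mathcal K$ put $K_a:=(\id\otimes\langle w,-\rangle)\circ G_a(-\otimes v)$. Then $\norm{K_a}_1\le c_a\norm v\norm w$ with $c_a:=\norm{G_{a/2}}\norm{P_{a/2}}_1$. Hence $\langle w,Y_av\rangle:=\tr K_a$ defines a bounded operator $Y_a:\mathcal H\to\mathcal K$, the \textsl{partial trace} of $G_a$.

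\begin{lemma}\label{lem:ptr}
There are bounded operators $Y^\lambda$, vanishing if $E_\lambda=0$, with $[b\mapsto Y_{a+b}]_\lambda=e^{-a\lambda}Y^\lambda$. We have $Y_a=\sum_\lambda e^{-a\lambda}Y^\lambda$, with absolute convergence in norm.
\end{lemma}

\begin{proof}
Since $\langle w,Y_{a+b}v\rangle=\tr(K_aP_b)$, the operator $Y_a^\lambda:=[b\mapsto Y_{a+b}]_\lambda$ has matrix element $\tr(K_aE_\lambda)$. On $\im E_\lambda$ the operator $K_a$ commutes with the nilpotent operator $H-\lambda$, so $\tr(K_{a+b}E_\lambda)=e^{-b\lambda}\tr(K_aE_\lambda)$. Thus $Y^\lambda:=e^{a\lambda}Y_a^\lambda$ does not depend on $a$.

A generalised eigenspace of $K_a$ for a non-zero eigenvalue is finite-dimensional and invariant under the semigroup. It is therefore the direct sum of its intersections with the spaces $\im E_\lambda$. So the non-zero eigenvalues of $K_a$ are, with multiplicities, those of its restrictions to these spaces. The results of Lidskii and Weyl give
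\[
\tr K_a=\sum_\lambda\tr(K_aE_\lambda)\ ,\qquad\sum_\lambda|\tr(K_aE_\lambda)|\le c_a\norm v\norm w\ .
\]
This proves the expansion in the weak sense, and also $\norm{Y_a^\lambda}\le c_a$. Consequently $\norm{Y_a^\lambda}\le c_{a/2}\,e^{-a\,\mathrm{Re}\,\lambda/2}$, which is summable by \eqref{eq:weyl}.
\end{proof}

Matrix elements of $P_a$, unlike traces, are not determined by their residues. The ambiguity is described by the following class of functions.

\begin{definition}
A smooth function $f:\Rb_{>0}\to\Cb$ is \textsl{negligible} if for each integer $K\ge1$ there is an $a_K$ such that $|f^{(m)}(a)|\le a^{-Ka}$ whenever $a\ge a_K$ and $0\le m\le Ka$.
\end{definition}

\begin{lemma}\label{lem:decay}
Let $g(a)=\langle w,P_av\rangle$, and suppose $\langle w,P_aE_\lambda v\rangle=0$ for all $a,\lambda$. Then $g(a)=O(a^{-Ka})$ as $a\to\infty$, for all $K$. If $a\mapsto P_a$ is smooth on $\Rb_{>0}$, then $g$ is negligible.
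\end{lemma}

\begin{proof}
We first show that if $T\neq0$ is trace class and $\langle w,T^ju\rangle$ decays faster than every exponential, then
\begin{equation}\label{eq:coef}
|\langle w,T^ju\rangle|\le e^3\norm u\norm w\,(12e\tau/j)^j\qquad\text{for }j\ge1\ ,\quad\tau:=\norm T_1\ .
\end{equation}
Let $u,w$ be unit vectors. The functions $h(z):=1+\sum_{j\ge0}\langle w,T^ju\rangle z^j$ and $d(z):=\det(1-zT)$ are entire, and $d(z)h(z)=\det(1-zT+u\langle w,-\rangle)$. So $|d|\le e^{\tau r}$ and $|dh|\le e^{1+\tau r}$ on $|z|=r$. As $d(0)=1$, Jensen's formula bounds the mean of $\log^+|1/d|$ on this circle by $\tau r$. The mean of $\log^+|h|$ is thus at most $1+2\tau r$. The Poisson inequality on the circle of radius $2|z|$ gives $\log|h(z)|\le3+12\tau|z|$, and Cauchy's estimate at radius $j/(12\tau)$ gives \eqref{eq:coef}.

Now fix $K$, put $\delta:=1/(4K)$ and $T:=P_\delta$, and let $Q$ be the derivative of $P_a$ at $a=\delta$. Then $g^{(m)}(b+m\delta)=\langle w,P_bQ^mv\rangle$. Differentiating the hypothesis gives $\langle w,P_bE_\lambda Q^mv\rangle=0$. By \eqref{eq:asym}, $\langle w,P_bQ^mv\rangle$ therefore decays faster than every exponential in $b$.

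For $a\ge1$ and $m\le Ka$ write $a=(m+j)\delta+s$ with $j$ an integer and $0\le s<\delta$. Then $j\ge2Ka$. For large $a$, \eqref{eq:coef} with $u=P_sQ^mv$ gives $|g^{(m)}(a)|\le C^aa^{-2Ka}$, with $C$ independent of $a$ and $m$. This is eventually at most $a^{-Ka}$. The case $m=0$ does not use smoothness.
\end{proof}

\section{Volume-dependent QFTs as functors}\label{sec:functors}

\subsection{Bordisms with volume}

Manifolds are smooth, compact and oriented, and $n\ge2$. Fix a countable set $\Uc$ of closed connected $(n-1)$-manifolds which meets every oriented diffeomorphism class, contains the standard sphere $\Sb$, and is closed under orientation reversal $U\mapsto\bar U$.

The objects of $\Bord$ are finite ordered disjoint unions of members of $\Uc$. Morphisms are bordisms, up to diffeomorphism respecting the boundary parametrisation, with a positive volume on each component. Volumes add under glueing. Volume zero is allowed on components equivalent to the identity bordism $U\times I$. We write $(M,a)$ for a connected bordism of volume $a$, and $D:\emptyset\to\Sb$ for the disc. By $M^\bullet$ we mean $M$ with an open ball removed, the new sphere being ingoing.

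A \textsl{vQFT} is a symmetric monoidal functor $\Z$ from $\Bord$ to Hilbert spaces and bounded maps which is jointly strongly continuous in the volumes. We put $A_U:=\Z(U)$ and $P_a=P^U_a:=\Z(U\times I,a)$, and identify the value on a disjoint union with the tensor product. Continuity of $\Z$ follows from strong continuity of the semigroups $P^U$, since volume can be added by inserting a cylinder, and tensor products of strongly continuous families are jointly strongly continuous \cite[Sec.\,2.2]{RS}. We call $\Z$ \textsl{smooth} if every $a\mapsto P_a^U$ is $C^\infty$ in norm on $\Rb_{>0}$.

A connected bordism is \textsl{looped} if its interior contains a closed connected two-sided hypersurface with connected complement. Equivalently, some loop meets such a hypersurface once, transversally. A connected bordism glued from pieces, one of which is looped, is therefore looped. A closed connected $M$ is looped if and only if $b_1(M)>0$, because every class in $H^1(M;\mathbb Z)$ is dual to a hypersurface.

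\subsection{Equivalence of vQFTs and $n$-RFAs}

An \textsl{operation} is a connected bordism $W:U_1\sqcup\dots\sqcup U_k\to V$ with $k\ge0$ and $V\in\Uc\cup\{\emptyset\}$. There are countably many operations. For any bordism $M$, let $M^\flat$ be obtained by regarding each outgoing component $V$ as an ingoing component $\bar V$.

\begin{definition}
An \textsl{$n$-RFA} consists of Hilbert spaces $A_U$ for $U\in\Uc$, with $A_\emptyset:=\Cb$, and bounded maps $\mu_{W,a}:\bigotimes_iA_{U_i}\to A_V$ for all operations $W$ and $a>0$. These are compatible with reordering the inputs and satisfy:
\begin{enumerate}
\item[(R1)] $\mu_{W,a}\circ_i\mu_{W',b}=\mu_{W\circ_iW',a+b}$, where $\circ_i$ is composition at the $i$th input.
\item[(R2)] $P_a:=\mu_{U\times I,a}$ tends strongly to the identity as $a\to0$.
\item[(R3)] For $\beta^U_a:=\mu_{(U\times I)^\flat,a}$ there are $\gamma^U_a\in A_{\bar U}\otimes A_U$ with
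\[
(P_b\otimes\id)\gamma^U_a=\gamma^U_{a+b}=(\id\otimes P_b)\gamma^U_a\ ,\qquad(\beta^U_a\otimes\id)(\id\otimes\gamma^U_b)=P_{a+b}\ .
\]
\item[(R4)] For each operation $W:U\sqcup S\to U$ we have $\tr\mu_{W,a}(-\otimes v)=\mu_{W^\circ,a}(v)$, where $W^\circ:S\to\emptyset$ results from glueing the two copies of $U$.
\end{enumerate}
\end{definition}

Vectors in a Hilbert tensor product, and bounded functionals on it, are Hilbert-Schmidt operators. So (R3) writes $P_a$ as a product of two such operators, and $P_a$ is trace class (cf.\ \cite[Sec.\,2.2]{RS}). Thus the trace in (R4) exists. With $\sigma$ the flip, the same factorisation gives
\begin{equation}\label{eq:trid}
\beta^U_a\circ\sigma\circ(\id\otimes K)\,\gamma^U_b=\tr(P_{a+b}K)\qquad\text{for bounded }K:A_U\to A_U\ .
\end{equation}

\begin{proposition}\label{prop:equiv}
Restriction to operations is a bijection from vQFTs to $n$-RFAs.
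\end{proposition}

\begin{proof}
A vQFT satisfies (R1)--(R3) by functoriality and continuity, and (R4) by \eqref{eq:trid}. The copairings are unique. Indeed, if $\gamma,\tilde\gamma$ both satisfy (R3), then $(\id\otimes\beta^U_c\otimes\id)(\sigma\tilde\gamma^{\bar U}_b\otimes\gamma^U_a)$ equals both $\sigma\tilde\gamma^{\bar U}_{a+b+c}$ and $\gamma^U_{a+b+c}$. For connected $M$ we have, up to ordering of tensor factors,
\begin{equation}\label{eq:bend}
\Z(M,a)=(\mu_{M^\flat,a_0}\otimes\id)\circ\Big(\id\otimes\bigotimes_V\gamma^V_{a_V}\Big)\ ,\qquad a=a_0+\sum_Va_V\ ,
\end{equation}
where $V$ runs over the outgoing components. So restriction is injective.

Given an $n$-RFA, define $\Z$ by \eqref{eq:bend} and extend by tensor products and permutations. By (R1) and (R3) the splitting of $a$ is immaterial. If $W$ is an operation with target $V\in\Uc$, then $\mu_{W^\flat,a+b}=\beta^V_b(\mu_{W,a}\otimes\id)$, so (R3) gives $\Z(W,a)=\mu_{W,a}$. Continuity now follows from (R2).

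A composite $\Z(M'')\circ\Z(M')$ consists of one functional $\mu_{C^\flat}$ for each component $C$ of $M'$ or $M''$, joined by one copairing for each component $V$ of the intermediate object. Remove these copairings one at a time. If $\gamma^V$ joins two different functionals, it turns the one attached to $A_{\bar V}$ into an operation with target $V$, and (R1) merges the two. If both legs end on the same functional, \eqref{eq:trid} and (R4) replace it by the functional of the self-glued bordism. Volumes add in each step, and the result is $\Z(M''\circ M')$.
\end{proof}

For $n=2$, (R4) expresses higher genus through genus zero, and the genus zero operations are generated by discs and pairs of pants. This is the presentation by commutative RFAs in \cite[Thm.\,1.2]{RS}.

\section{Spectral decomposition of vQFTs}\label{sec:spec}

\subsection{The spectral data}

Let $\Z$ be a vQFT, $E_\lambda=E_\lambda^U$ the spectral projections of $P^U$, and $\Lambda:=\{\lambda\mid E^\Sb_\lambda\neq0\}$. Factor a connected bordism $(M,a)$ through a non-empty object, allowing identities as factors. This is always possible by cutting out a ball. Inserting $P_b$ at any one component of that object gives $\Z(M,a+b)$. Hence
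\[
\Z_\lambda(M,a):=[b\mapsto\Z(M,a+b)]_\lambda
\]
is defined, and we have the \textsl{insertion rule}: $\Z_\lambda(M,a)$ is obtained by inserting $E_\lambda$ at any one component of any such factorisation. In particular,
\begin{equation}\label{eq:disc}
\Z_\lambda(M,a+b)=\Z(M^\bullet,a)\big(\Z_\lambda(D,b)\otimes-\big)\ .
\end{equation}
For $\lambda\notin\Lambda$ this vanishes, and taking $M=U\times I$ shows $E^U_\lambda=0$. The rule also shows that composing $\Z_\lambda(M,a)$ with $E_\kappa$ at any boundary component gives $\delta_{\kappa\lambda}\Z_\lambda(M,a)$. We may thus regard $\Z_\lambda(M,a)$ as a map between tensor products of the finite-dimensional spaces $\im E^U_\lambda$. We extend $\Z_\lambda$ to disconnected bordisms by tensor products.

Recall that $\T(\Sb)$ is a commutative algebra with unit $\T(D)$ for every TQFT $\T$ \cite{Sa}.

\begin{proposition}\label{prop:pieces}
Each $\Z_\lambda$ is a vQFT with state spaces $\im E_\lambda^U$. There are a unique TQFT $\T_\lambda$ on these spaces and a unique nilpotent $N_\lambda\in\T_\lambda(\Sb)$ such that, for connected $M$,
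\begin{equation}\label{eq:piece}
\Z_\lambda(M,a)=e^{-a\lambda}\,\T_\lambda(M^\bullet)\big(e^{-aN_\lambda}\otimes-\big)\ .
\end{equation}
\end{proposition}

\begin{proof}
For functoriality it suffices to consider a connected composite $M''\circ M'$ with non-empty intermediate object. Let $E^{(i)}$ be $E_\lambda$ acting at the $i$th component of that object. If components $i$ and $j$ bound the same component of $M'$, then $E^{(i)}\Z(M')=E^{(j)}\Z(M')$, and similarly for $M''$. The $E^{(i)}$ are commuting idempotents, so connectedness gives
\[
\Z_\lambda(M''\circ M')=\Z(M'')E^{(1)}\Z(M')=\Z(M'')\prod_iE^{(i)}\,\Z(M')=\Z_\lambda(M'')\Z_\lambda(M')\ .
\]

Since $P_a$ is invertible on $\im E_\lambda$, we have $\Z_\lambda(D,a)=P_a\eta$ for a fixed $\eta\in\im E_\lambda^\Sb$. By \eqref{eq:disc}, $e^{a\lambda}\Z_\lambda(M,a)$ is a polynomial in $a$. So the limits $\T_\lambda(M)$ at volume zero exist and form a TQFT, and $\Z_\lambda(M,a)=\T_\lambda(M^\bullet)(P_a\eta\otimes-)$. For $M=\Sb\times I$ this says that $P_a$ is multiplication by $P_a\eta$. Thus the nilpotent operator $H-\lambda$ is multiplication by $N_\lambda:=(H-\lambda)\eta$, which gives \eqref{eq:piece}. Uniqueness follows by taking the value and the derivative at $a=0$.
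\end{proof}

The family $(\T_\lambda,N_\lambda)_{\lambda\in\Lambda}$ is the \textsl{spectral data} of $\Z$.

\begin{theorem}\label{thm:trace}
Let $\Z$ be a vQFT.
\begin{enumerate}
\item If $M$ is looped, then $\Z_\lambda(M,a)=e^{-a\lambda}\T_\lambda(M)$ and $\Z(M,a)=\sum_\lambda\Z_\lambda(M,a)$, with absolute convergence in operator norm.
\item Let $\Z'$ have isomorphic spectral data, let $M$ be closed and connected, and put $f_M(a):=\Z(M,a)-\Z'(M,a)$. If $b_1(M)>0$ then $f_M=0$. In general $f_M(a)=O(a^{-Ka})$ for all $K$, and $f_M$ is negligible if both theories are smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsl{Part 1:} Cutting $M:S\to S'$ along a non-separating hypersurface gives a connected bordism $W:U\sqcup S\to U\sqcup S'$. By \eqref{eq:trid}, $\Z(M,a)$ is the partial trace of $G_a:=\Z(W,a)$ over $A_U$. Now apply Lemma~\ref{lem:ptr}.

\smallskip\noindent
\textsl{Part 2:} The first claim follows from Part 1. For the others, write
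\[
f_M(a+2)=\Z(M^\bullet,1)\,P_a\,\Z(D,1)-\Z'(M^\bullet,1)\,P'_a\,\Z'(D,1)\ .
\]
This is a matrix element of $P_a\oplus P_a'$, and inserting the spectral projection at $\lambda$ gives $\Z_\lambda(M,a+2)-\Z_\lambda'(M,a+2)=0$. So Lemma~\ref{lem:decay} applies. The shift by $2$ is harmless as $K$ is arbitrary.
\end{proof}

\subsection{Classification of decomposable theories}

Direct sums of theories are formed as in \cite{DJ,Sa}. A connected object is assigned the Hilbert direct sum of the state spaces. A connected bordism is assigned the sum of the amplitudes, with no components mixing different summands.

\begin{definition}
Let $(\T_\lambda,N_\lambda)$ be indexed by a countable subset of $\Cb$, where $\T_\lambda$ is a non-zero TQFT with values in finite-dimensional Hilbert spaces, not necessarily unitary, and $N_\lambda\in\T_\lambda(\Sb)$ is nilpotent. Define $\Z_\lambda$ by \eqref{eq:piece}. The family is \textsl{admissible} if, for all connected $M$, all $a>0$ and all $U\in\Uc$,
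\begin{equation}\label{eq:adm}
\sum_\lambda\norm{\Z_\lambda(M,a)}<\infty\ ,\qquad\sup_\lambda\,\sup_{0\le b\le1}\norm{\Z_\lambda(U\times I,b)}<\infty\ .
\end{equation}
Two such families are \textsl{equivalent} if there are isomorphisms $\phi_\lambda:(\T_\lambda,N_\lambda)\to(\T'_\lambda,N'_\lambda)$ such that, for each $U$ and $a>0$, the maps $\phi_\lambda P_a$ and $\phi_\lambda^{-1}P_a'$ are bounded uniformly in $\lambda$.
\end{definition}

For an admissible family, the first bound makes the amplitudes of $\bigoplus_\lambda\Z_\lambda$ bounded, and the second makes its semigroups strongly continuous. The sum is thus a vQFT. Its spectral projections are the projections onto the summands, so it is decomposable and its spectral data is the given family.

\begin{definition}
A \textsl{weak isomorphism} from $\Z$ to $\Z'$ consists of bounded maps $u_a:A_U\to A'_U$ and $u'_a:A'_U\to A_U$, for $a>0$ and $U\in\Uc$, with
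\begin{equation}\label{eq:w1}
\begin{gathered}
u_aP_b=u_{a+b}=P'_bu_a\ ,\qquad u'_aP'_b=u'_{a+b}=P_bu'_a\ ,\\
u'_au_b=P_{a+b}\ ,\qquad u_au'_b=P'_{a+b}\ ,
\end{gathered}
\end{equation}
such that for every connected $M$
\begin{equation}\label{eq:w2}
\Z'\Big(M,\,a+\sum_ib_i+\sum_jc_j\Big)=\Big(\bigotimes_ju_{c_j}\Big)\circ\Z(M,a)\circ\Big(\bigotimes_iu'_{b_i}\Big)\ .
\end{equation}
\end{definition}

This is an equivalence relation and it preserves partition functions. Since $u_a$ intertwines the semigroups, it intertwines the $E_\lambda$. Applying it to the disc shows that tameness and decomposability are preserved as well.

\begin{theorem}\label{thm:tame}\leavevmode
\begin{enumerate}
\item A vQFT is tame if and only if it is weakly isomorphic to $\big(\bigoplus_\lambda\Z_\lambda\big)\oplus\Z_\rad$ for an admissible family and a radical vQFT $\Z_\rad$. It is decomposable if and only if one can take $\Z_\rad=0$.
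\item The spectral data, with inner products inherited from the $A_U$, gives a bijection from weak isomorphism classes of decomposable vQFTs to equivalence classes of admissible families.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsl{Part 1:} Both ``if'' statements follow from the remarks above. Let $\Z$ be tame. By \eqref{eq:disc}, $\sum_\lambda\norm{\Z_\lambda(M,a)}<\infty$ for all connected $M$, with norms taken on the full state spaces. In particular $\sum_\lambda\norm{P_aE_\lambda}<\infty$. As $\norm{P_b}$ is bounded on $[0,1]$, the spectral data is admissible.

Put $A_U^\rad:=\bigcap_\lambda\ker E_\lambda$ and $R_a:=P_a-\sum_\lambda P_aE_\lambda$. Then $R_a$ maps $A_U$ into $A_U^\rad$, agrees with $P_a$ on that subspace, and kills each $\im E_\lambda$. Let $A_U':=\big(\bigoplus_\lambda\im E_\lambda\big)\oplus A_U^\rad$ be the external Hilbert direct sum, with $P_a'$ acting as $P_a$ on each summand. The maps
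\[
u_av:=\big((P_aE_\lambda v)_\lambda,\,R_av\big)\ ,\qquad u'_a\big((v_\lambda)_\lambda,\,v_\rad\big):=\sum_\lambda P_av_\lambda+P_av_\rad
\]
are bounded and satisfy \eqref{eq:w1}. Define $\Z'$ by \eqref{eq:w2}. By \eqref{eq:w1} this is independent of the splitting of the volume, is functorial, and has cylinders $P_a'$. So $\Z'$ is a vQFT weakly isomorphic to $\Z$.

Suppose one boundary component of a connected $M$ is restricted or projected to the summand $\lambda$. By the insertion rule we may insert $E_\lambda$ at all other boundary components, where it kills all other summands. Hence $\Z'(M,a)$ is the sum of the blocks $\Z_\lambda(M,a)$ and one block $\Z_\rad(M,a)$ involving only the spaces $A_U^\rad$. For closed $M$ put $\Z_\rad(M,a):=\Z(M,a)-\sum_\lambda\Z_\lambda(M,a)$. In a connected composite only terms with the same label on all pieces survive. Functoriality of $\Z'$ and of the $\Z_\lambda$ therefore implies that of $\Z_\rad$. This theory is radical, because every $E_\lambda$ vanishes on its state spaces.

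If $\Z$ is decomposable, then \eqref{eq:disc} for $M=U\times I$ gives $R_a=0$. Letting $a\to0$ shows $A_U^\rad=0$.

\smallskip\noindent
\textsl{Part 2:} On $\im E_\lambda$ a weak isomorphism has the form $u_a=\phi_\lambda P_a$, $u_a'=\phi_\lambda^{-1}P_a'$, with $\phi_\lambda$ independent of $a$. By \eqref{eq:w2} the $\phi_\lambda$ are an equivalence of spectral data, so the map is well defined. It is surjective, as direct sums show. Finally, an equivalence gives the weak isomorphism $u_a=\bigoplus_\lambda\phi_\lambda P_a$, $u'_a=\bigoplus_\lambda\phi_\lambda^{-1}P'_a$ of the direct sums, so injectivity follows from Part 1.
\end{proof}

Let $h:\Sb\to\Sb$ be $S^1\times S^{n-1}$ with two balls removed. The handle is \textsl{invertible} in $\Z$ if there are vectors $z_b$ with $\Z(h,a)z_b=\Z(D,a+b)$ for all $a,b>0$.

\begin{corollary}\label{cor:criteria}
A vQFT is decomposable in each of the following cases.
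\begin{enumerate}
\item The operators $P_a^\Sb$ are normal. This includes Hermitian theories.
\item The handle is invertible.
\item $n=2$ and the theory comes from the state-sum construction of \cite[Sec.\,4.2]{RS}.
\end{enumerate}
\end{corollary}

\begin{proof}
\textsl{Part 1:} Commuting compact normal operators have an orthonormal joint eigenbasis. By strong continuity the eigenvalues have the form $e^{-a\lambda}$. So the $E_\lambda^\Sb$ are orthogonal projections with sum $\id$, and $\norm{\Z_\lambda(D,2a)}\le e^{-a\,\mathrm{Re}\,\lambda}\norm{\Z(D,a)}$. Now use \eqref{eq:weyl}.

\smallskip\noindent
\textsl{Part 2:} Apply the expansion of Theorem~\ref{thm:trace} for the looped bordism $h$ to $z_b$.

\smallskip\noindent
\textsl{Part 3:} By \cite[Sec.\,4.3]{RS}, such a theory comes from a symmetric RFA $(A,\mu_a,\eta_a,\Delta_a,\varepsilon_a)$ whose window element $\tau=\mu\Delta\eta$ has an inverse $\tau^{-1}$. Its disc is $\pi\eta_a$, where the bounded projection $\pi$ onto the centre intertwines the semigroups. Let $G_a:=\Delta_{a/3}\,\mu_{a/3}(-\otimes\tau^{-1}_{a/3}):A\to A\otimes A$. Suppress the parameters and write $\sum\gamma'\otimes\gamma''$ for the copairing, which is symmetric. Then $G(x)=\sum\gamma'\otimes\gamma''x\tau^{-1}$, with partial trace $\sum\gamma''\gamma'\tau^{-1}=\tau\tau^{-1}=\eta$. By Lemma~\ref{lem:ptr}, $\eta_a=\sum_\lambda E_\lambda\eta_a$ with absolute convergence. It remains to apply $\pi$.
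\end{proof}

If all $P_a^U$ are normal, the argument of Part 1 identifies $A_U$ itself with $\bigoplus_\lambda\im E_\lambda$, so that $\Z$ is the orthogonal sum of the $\Z_\lambda$. This recovers the known decomposition of Hermitian theories.

\section{Construction of radical vQFTs}\label{sec:rad}

\subsection{Function spaces on null-bordisms}\label{sec:fun}

For $V\in\Uc\cup\{\emptyset\}$ let $\Xc_V$ be the set of connected bordisms $\emptyset\to V$ which are not looped. Functions on $\Xc_V\times\Rb_{>0}$ are always extended by zero to looped bordisms, and $\partial$ is the derivative in the second variable.

Enumerate all operations as $W_1,W_2,\dots$. For a connected $X:\emptyset\to V$ let $\ell(X)\ge1$ be the least sum of indices in an expression of $X$ as an iterated composite of operations. Then
\begin{equation}\label{eq:len}
\ell\big(W_j(X_1,\dots,X_k)\big)\le j+\sum_i\ell(X_i)\ .
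\end{equation}
An expression is determined by its list of indices in prefix order, so at most $2^{r-1}$ bordisms have $\ell(X)=r$.

\begin{proposition}\label{prop:constr}
Let $f:\Xc_\emptyset\times\Rb_{>0}\to\Cb$ be smooth in the second variable. Let $\omega:\Rb_{\ge0}\to\Rb_{\ge0}$ be convex, with $\omega(0)=0$ and $\omega(x)/x\to\infty$. Suppose that for all $t,\delta>0$ and $U\in\Uc$
\begin{align}
s(t)&:=\sup\big\{e^{\omega(a)}|\partial^mf(M,a)|\ \big|\ \ell(M)+m\le ta\big\}<\infty\ ,\label{eq:H1}\\
I_U(\delta)&:=\sum_{X\in\Xc_U}\sum_{m\ge0}\int_0^\infty\exp\Big(-\frac{4\delta(\ell(X)+m)^2}{(x+\delta)^3}-2\omega(x+\delta)+2\omega(x)\Big)dx<\infty\ .\label{eq:H2}
\end{align}
Then there is a smooth radical vQFT with $\Z(M,a)=f(M,a)$ for all closed connected $M$. If $f$ vanishes for $a\ge R$, one can arrange $P_R^U=0$ for all $U$.
\end{proposition}

The proof occupies this subsection and the next. Put
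\[
\Phi(t):=t^2+\int_t^{t+1}\log^+s(t')\,dt'\ ,\qquad\nu(r,x):=\exp\big(\Phi(r/x)-\omega(x)\big)\qquad(r,x>0)\ .
\]
The weight $\nu$ is continuous, increasing in $r$ and decreasing in $x$. It satisfies
\begin{gather}
|\partial^mf(M,a)|\le\nu(\ell(M)+m,a)\ ,\label{eq:nu1}\\
\nu(r+r',x+x')\le\nu(r,x)\,\nu(r',x')\ ,\label{eq:nu2}\\
\sum_{X\in\Xc_U}\sum_{m\ge0}\int_0^\infty\frac{\nu(\ell(X)+m,x+\delta)^2}{\nu(\ell(X)+m,x)^2}\,dx\le I_U(\delta)\ .\label{eq:nu3}
\end{gather}
Indeed, \eqref{eq:nu1} holds because $e^\Phi\ge s$. For \eqref{eq:nu2} use $\frac{r+r'}{x+x'}\le\max\{\frac rx,\frac{r'}{x'}\}$, $\Phi\ge0$, and superadditivity of $\omega$. For \eqref{eq:nu3} use that $\Phi(t)-t^2$ is non-decreasing and $x^{-2}-(x+\delta)^{-2}\ge2\delta(x+\delta)^{-3}$. The reason for using the ratio $r/x$ of complexity to volume is that \eqref{eq:nu2} then holds however fast $\Phi$ grows.

For $U\in\Uc$ let $F_U$ be the space of functions $\varphi:\Xc_U\times\Rb_{>0}\to\Cb$, smooth in the second variable, with
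\[
\norm\varphi^2:=\sum_{X\in\Xc_U}\sum_{m\ge0}\int_0^\infty\frac{|\partial^m\varphi(X,x)|^2}{\nu(\ell(X)+m,x)^2}\,dx<\infty\ .
\]
The Sobolev inequality $|g(y)|^2\le C_\delta^2\int_{y-\delta}^y(|g|^2+|g'|^2)$ gives, for $y>\delta$,
\begin{equation}\label{eq:point}
|\partial^m\varphi(X,y)|\le C_\delta\,\nu(\ell(X)+m+1,\,y-\delta)\,\norm\varphi\ .
\end{equation}
So norm convergence implies locally uniform convergence of all derivatives. Via $\varphi\mapsto(\partial^m\varphi)_m$, the space $F_U$ is thus a closed subspace of a weighted $L^2$-space.

For an operation $W:U_1\sqcup\dots\sqcup U_k\to V$ and a function $\varphi$ on $\Xc_V\times\Rb_{>0}$ put
\[
(W_a^*\varphi)(X_1,x_1;\dots;X_k,x_k):=\varphi\Big(W(X_1,\dots,X_k),\ a+\sum_ix_i\Big)\ .
\]
For $W=U\times I$ this is the left shift, which we denote by $L_a$.

\begin{lemma}\label{lem:HS}\leavevmode
\begin{enumerate}
\item If $V\in\Uc$, then $W_a^*:F_V\to\bigotimes_iF_{U_i}$ is Hilbert-Schmidt. If $V=\emptyset$, then $W_a^*f\in\bigotimes_iF_{U_i}$.
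\item The $L_a$ form a strongly continuous semigroup on $F_U$, smooth for $a>0$, with $\norm{L_a}\le e^{-\omega(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsl{Part 1:} Let $W=W_j$, $\delta:=a/(k+2)$ and $r_i:=\ell(X_i)+m_i$. Note that $a+\sum x_i-\delta=\delta+\sum(x_i+\delta)$. So \eqref{eq:point}, \eqref{eq:len} and \eqref{eq:nu2} give
\begin{equation}\label{eq:key}
\big|\partial_1^{m_1}\cdots\partial_k^{m_k}W_a^*\varphi\,(X_1,x_1;\dots)\big|\le C_\delta\,\nu(j+1,\delta)\prod_i\nu(r_i,x_i+\delta)\,\norm\varphi\ .
\end{equation}
This bounds the norm of a linear functional on $F_V$. Hence the sum of the squared left hand sides over an orthonormal basis of $F_V$ is at most $C^2\prod_i\nu(r_i,x_i+\delta)^2$, where $C=C_\delta\,\nu(j+1,\delta)$. Divide by $\prod_i\nu(r_i,x_i)^2$, sum over $X_i,m_i$, and integrate. By \eqref{eq:nu3}, $W_a^*$ maps into the tensor product of the ambient $L^2$-spaces, with squared Hilbert-Schmidt norm at most $C^2\prod_iI_{U_i}(\delta)$.

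For each $i$, almost every slice of $W_a^*\varphi$ in the $i$th variables lies in $F_{U_i}$. So $W_a^*\varphi$ is fixed by the projection onto $F_{U_i}$ in each factor, and belongs to $\bigotimes_iF_{U_i}$. By \eqref{eq:nu1}, $f$ obeys \eqref{eq:point} with $C_\delta\norm\varphi$ replaced by $1$, so the same argument applies to it.

\smallskip\noindent
\textsl{Part 2:} We have $\nu(r,x+a)\le e^{-\omega(a)}\nu(r,x)$, which gives the norm bound for the shift on the ambient $L^2$-space. That shift is strongly continuous, since continuous functions of compact support are dense, and it preserves $F_U$. Estimate \eqref{eq:key} with one more derivative, and with $j+2$ in place of $j+1$, shows that $\partial L_a$ is bounded on $F_U$. Evaluating at points gives $L_{a+b}\varphi-L_a\varphi=\int_0^bL_t\,\partial L_a\varphi\,dt$. So the semigroup is strongly differentiable for all $a>0$. Such semigroups are $C^\infty$ in norm on $\Rb_{>0}$ \cite[Sec.\,II.4]{EN}.
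\end{proof}

\subsection{The trivial extension}

Let $B_U$ be the dual of $F_U$, and write $(\varphi,b)\mapsto\langle\varphi,b\rangle$ for the bilinear pairing. Let $[X,x]\in B_U$ be evaluation at $(X,x)$, which is zero for looped $X$. These functionals separate points of $F_U$, so their span is dense. We define an $n$-RFA on
\[
A_U:=B_U\oplus F_{\bar U}\ .
\]

Consider an operation $W$ with inputs $v_i=([X_i,x_i],\varphi_i)\in A_{U_i}$, and let $x:=\sum_ix_i$. If $W$ has target $\emptyset$, let $W[i]:\emptyset\to\bar U_i$ be obtained by glueing in all $X_j$ with $j\ne i$ and regarding the remaining boundary as outgoing. Set
\begin{equation}\label{eq:mu0}
\mu_{W,a}(v_1\otimes\dots\otimes v_k):=f\big(W(X_1,\dots,X_k),a+x\big)+\sum_{i=1}^k\varphi_i\big(W[i],a+x-x_i\big)\ .
\end{equation}
If $W$ has target $V\in\Uc$, set
\begin{equation}\label{eq:mu1}
\begin{aligned}
\mu_{W,a}(v_1\otimes\dots\otimes v_k)&:=\big([W(X_1,\dots,X_k),a+x],\ \psi\big)\ ,\\
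\psi(X_0,x_0)&:=\sum_{i=1}^k\varphi_i\big(W^\flat[i],\,a+x_0+x-x_i\big)\ ,
\end{aligned}
\end{equation}
where $X_0\in\Xc_{\bar V}$ is glued to the additional input of $W^\flat$.

Each term involves either the $B$-components of all inputs, or the $F$-component of one input and the $B$-components of the others. As a multilinear map in these components, it is one of the Hilbert-Schmidt tensors of Lemma~\ref{lem:HS} with some legs transposed. So the formulas define bounded maps on the Hilbert tensor products, and $\psi\in F_{\bar V}$. They are compatible with reordering the inputs.

\begin{proof}[Proof of Proposition~\ref{prop:constr}]
We check the axioms of an $n$-RFA.

\smallskip\noindent
\textsl{(R1):} By density it suffices to use inputs as above. Feed the output \eqref{eq:mu1} of $W'$, with second component $\psi'$, into the $i$th input of $W$. The $B$-component or the $f$-term is then that of $W\circ_iW'$, and so are the terms containing $\varphi_j$ for $j\neq i$. The $i$th term is $\psi'$ evaluated on $W[i]$ or $W^\flat[i]$. By the definition of $\psi'$, it is the sum of those terms for $W\circ_iW'$ which belong to the inputs of $W'$. Volumes add throughout. If an intermediate bordism in some term is looped, then so is the final one, and the term vanishes on both sides.

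\smallskip\noindent
\textsl{(R2):} The cylinder gives $P_a=L_a^t\oplus L_a$. The transpose of a strongly continuous semigroup on a Hilbert space is strongly continuous. By Lemma~\ref{lem:HS}, $P_a$ is moreover smooth and $\norm{P_a}\le e^{-\omega(a)}$. Since $\omega(a)/a\to\infty$, its generator has no eigenvalues, and all $E_\lambda$ vanish.

\smallskip\noindent
\textsl{(R3):} Let $f_a:=\big((U\times I)^\flat\big)_a^*f\in F_U\otimes F_{\bar U}$, viewed as a bilinear form on $B_U\times B_{\bar U}$. By \eqref{eq:mu0},
\[
\beta_a^U\big((b,\varphi)\otimes(b',\varphi')\big)=f_a(b,b')+\langle L_a\varphi,b'\rangle+\langle L_a\varphi',b\rangle\ .
\]
Let $\bar l_c\in B_{\bar U}\otimes F_{\bar U}$ and $l_c\in F_U\otimes B_U$ be the tensors representing the Hilbert-Schmidt operators $L_c$ on $F_{\bar U}$ and $F_U$. Put
\[
\gamma_c^U:=\bar l_c+l_c-f_c\ \in\ (B_{\bar U}\oplus F_U)\otimes(B_U\oplus F_{\bar U})=A_{\bar U}\otimes A_U\ .
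\]
Applying $P_a$ to either leg replaces $c$ by $a+c$. The three summands contribute to $(\beta_a^U\otimes\id)\big((b,\varphi)\otimes\gamma^U_c\big)$ the vectors
\[
\big(0,\ f_{a+c}(b,-)+L_{a+c}\varphi\big)\ ,\qquad\big(L^t_{a+c}b,\ 0\big)\ ,\qquad\big(0,\ -f_{a+c}(b,-)\big)\ .
\]
Their sum is $P_{a+c}(b,\varphi)$.

\smallskip\noindent
\textsl{(R4):} The bordism $W^\circ$ is looped, so every term in \eqref{eq:mu0} for $\mu_{W^\circ,a}$ is zero. By (R3), $P_a$ is trace class. As all $E_\lambda$ vanish, Lemma~\ref{lem:ptr} shows that the partial trace of $G_a=\mu_{W,a}$ is zero as well.

\smallskip
Proposition~\ref{prop:equiv} now yields a smooth radical vQFT, and \eqref{eq:mu0} with $k=0$ reads $\Z(M,a)=f(M,a)$. If $f$ vanishes for $a\ge R$, replace each $F_U$ by its closed subspace of functions vanishing for $x\ge R$. The maps $W_a^*$ and the tensors $W_a^*f$ respect these subspaces, so the construction is unchanged, and $L_R=0$.
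\end{proof}

\subsection{Prescribing partition functions}

\begin{theorem}\label{thm:real}
Let $R>0$, and let $f_M:\Rb_{>0}\to\Cb$ be given for all classes of closed connected $n$-manifolds $M$. The following are equivalent.
\begin{enumerate}
\item There is a smooth vQFT with $P_R^U=0$ for all $U$ and $\Z(M,a)=f_M(a)$.
\item Each $f_M$ is smooth and vanishes on $[R,\infty)$, and $f_M=0$ if $b_1(M)>0$.
\end{enumerate}
Every theory as in 1 is radical.
\end{theorem}

\begin{proof}
($1\Rightarrow2$): Since $P_R$ is invertible on $\im E_\lambda$, the theory is radical. By Theorem~\ref{thm:trace}, $f_M=0$ if $b_1(M)>0$. The other claims follow from $f_M(a+2\epsilon)=\Z(M^\bullet,\epsilon)P_a\Z(D,\epsilon)$ and continuity.

($2\Rightarrow1$): We apply Proposition~\ref{prop:constr} with $\omega(x)=x^5$. A non-zero term in \eqref{eq:H1} has $1/t\le a\le R$ and $\ell(M)+m\le tR$. Only finitely many pairs $(M,m)$ occur, so $s(t)<\infty$.

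For \eqref{eq:H2}, at most $2^r$ pairs $(X,m)$ have $\ell(X)+m=r$. With $q:=\delta(x+\delta)^{-3}$,
\[
\sum_{r\ge1}2^re^{-4qr^2}\le\sum_{r\ge1}e^{-r}e^{2r-4qr^2}\le e^{1/(4q)}\ .
\]
Hence $I_U(\delta)\le\int_0^\infty\exp\big((x+\delta)^3/(4\delta)-10\delta x^4\big)dx<\infty$.
\end{proof}

Adding a radical theory does not change the spectral data. So, keeping the spectral data of any smooth vQFT fixed, its partition functions for $b_1=0$ can be changed to arbitrary smooth functions on any interval $(0,R]$.

\begin{corollary}\leavevmode
\begin{enumerate}
\item In each dimension $n\ge2$ there is a vQFT which distinguishes every closed connected manifold with $b_1=0$ from all other closed connected manifolds.
\item Two closed connected manifolds with $b_1>0$ are distinguished by a vQFT if and only if they are distinguished by a TQFT.
\item Milnor's exotic sphere is distinguished from $S^7$ by a vQFT, but by no decomposable one, and in particular by no Hermitian one.
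\end{enumerate}
\end{corollary}

\begin{proof}
For Part 1 choose pairwise distinct non-zero $f_M$ for $b_1(M)=0$. Part 2 follows from Theorem~\ref{thm:trace}, since TQFTs are vQFTs. For Part 3 we use \cite[Thm.\,1]{GR}: if a homotopy $(4k-1)$-sphere $\Sigma$ bounds a parallelisable manifold, then $\T(M\#\Sigma)=\T(M)$ for every oriented TQFT $\T$ in vector spaces and every non-empty bordism $M$. With $M=(S^7)^\bullet$, \eqref{eq:piece} gives $\Z_\lambda(\Sigma,a)=\Z_\lambda(S^7,a)$ for all $\lambda$. In a decomposable theory we may sum over $\lambda$.
\end{proof}

\begin{remark}\label{rem:mcg}
Suppose all mapping cylinders are allowed to have volume zero, so that diffeomorphisms act by bounded operators. Section~\ref{sec:spec} applies to such theories by restriction. For $n=3$, boundedness of a Dehn twist forces $\Z(L(p,1),a)$ to grow at most exponentially in $p$, so Theorem~\ref{thm:real} cannot hold as stated.

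A variant of the construction still works. Discard a null-bordism $X$ if $H^1(X;\mathbb F_2)\to H^1(\partial X;\mathbb F_2)$ is not injective, and otherwise remember only the image of this map. Looped bordisms are among the discarded ones. By Mayer-Vietoris, $H^1(W(X_1,\dots,X_k))$ is the fibre product of $H^1(W)$ and $\bigoplus H^1(X_i)$ over $\bigoplus H^1(U_i)$. So being discarded is inherited under operations, and operations descend to the remembered data. Use these finite sets in place of $\Xc_V$, with $\ell\equiv1$. The same proof gives, for every smooth $f$ vanishing for large $a$, a radical theory with $\Z(M,a)=f(a)$ if $H^1(M;\mathbb F_2)=0$ and $\Z(M,a)=0$ otherwise. Mapping cylinders now act by a shift composed with a bijection of index sets, and so have unitary limits at volume zero.
\end{remark}

\section{Example: area-dependent theories}\label{sec:2d}

Let $n=2$. Disjoint unions of the standard circle form a skeleton of the bordism category in \cite{RS}. Restricting to them therefore turns a vQFT into an aQFT in the sense of that paper, and conversely every aQFT restricts to a vQFT. The spectral data consists of commutative Frobenius algebras $C_\lambda=\T_\lambda(S^1)$, with counits $\varepsilon_\lambda$, and nilpotent elements. Let $\Sigma_g$ be the closed surface of genus $g$.

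\begin{theorem}\label{thm:2d}
Let $\Z$ be an aQFT.
\begin{enumerate}
\item With $e$ running over the idempotents that span one-dimensional ideals of $C_\lambda$,
\[
\Z(\Sigma_1,a)=\sum_\lambda\exp(-a\lambda)\dim C_\lambda\ ,\qquad
\Z(\Sigma_g,a)=\sum_\lambda\exp(-a\lambda)\sum_e\varepsilon_\lambda(e)^{1-g}\quad(g\ge2)\ .
\]
\item Let $\Z$ be smooth. There is a smooth aQFT $\Z'$ with isomorphic spectral data and $\Z'(S^2,a)=\Z(S^2,a)+f(a)$ if and only if $f$ is negligible.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsl{Part 1:} By Theorem~\ref{thm:trace} it suffices to compute $\T_\lambda(\Sigma_g)=\varepsilon_\lambda(\theta^g)$, where the handle element $\theta$ is characterised by $\varepsilon_\lambda(\theta y)=\tr(y\cdot-)$. Split $C_\lambda$ into local algebras. On a summand $\Cb e$ we have $\theta=e/\varepsilon_\lambda(e)$. On any other summand $\theta$ annihilates the non-zero maximal ideal, so it is nilpotent. The formulas follow from $\varepsilon_\lambda(\theta^g)=\tr(\theta^{g-1}\cdot-)$.

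\smallskip\noindent
\textsl{Part 2:} Necessity is Part 2 of Theorem~\ref{thm:trace}. Let $f$ be negligible, with constants chosen so that $1\le a_1<a_2<\dots\to\infty$. Put
\[
\kappa(x):=\#\{K\mid a_K\le x\}\ ,\qquad\omega(x):=\int_0^x\kappa(y)\log^+y\,dy\ .
\]
Then $\omega$ is convex, $\omega(x)/x\to\infty$, and $\omega(a)\le\kappa(a)\,a\log a$ for $a\ge1$.

It suffices to check \eqref{eq:H1} for integers $t$. If $a\ge a_t$ and $m\le ta$, then $m\le\kappa(a)a$, so $|f^{(m)}(a)|\le a^{-\kappa(a)a}\le e^{-\omega(a)}$. The remaining terms have $1/t\le a\le a_t$ and involve finitely many $m$. Thus $s(t)<\infty$.

Each $\Xc_U$ consists of the disc alone, and $\sum_{r\ge1}e^{-4qr^2}\le q^{-1/2}$. With $q=\delta(x+\delta)^{-3}$ we get
\[
I_U(\delta)\le\delta^{-1/2}\int_0^\infty(x+\delta)^{3/2}\exp\big(-2\delta\,\kappa(x)\log^+x\big)\,dx\ ,
\]
which is finite because $\kappa(x)\to\infty$. Proposition~\ref{prop:constr} gives a smooth radical theory with sphere partition function $f$. Let $\Z'$ be its direct sum with $\Z$.
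\end{proof}

Taking $\Z=0$, the sphere partition functions of smooth radical aQFTs are exactly the negligible functions.

\begin{corollary}
There is a commutative RFA in $\Hilb$ with $\varepsilon_a\circ\eta_b=e^{-(a+b)^2}$ in which no non-zero finite-dimensional subspace is invariant under all $P_a$. In particular it has no non-zero finite-dimensional direct summand. There is also a non-zero commutative RFA with $P_1=0$.
\end{corollary}

\begin{proof}
For $f(a)=e^{-a^2}$, Cauchy's estimate gives $|f^{(m)}(a)|\le m!\,e^{-a^2+2a+1}$, so $f$ is negligible. Take the RFA of the corresponding radical theory. A non-zero finite-dimensional invariant subspace would contain an eigenvector of the generator, and there is none. The last claim follows from Theorem~\ref{thm:real}.
\end{proof}

Finally, tameness is not automatic, so the expansion in Theorem~\ref{thm:trace} can fail for the disc by divergence as well as by a radical summand.

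\begin{example}
For $k\ge1$ consider $\Cb[x]/(x^2-e^{-2k^2})$ with orthonormal basis $1,x$, counit $\varepsilon(1)=0$, $\varepsilon(x)=1$, and $P_a=e^{-a(k+x)}$. The Frobenius structure maps are bounded uniformly in $k$, and $\norm{P_a}\le e^{-a(k-1)}$. So the direct sum over $k$ is a commutative RFA. For $\lambda=k\pm e^{-k^2}$ we have $\Z_\lambda(D,a)=\frac12e^{-a\lambda}(1\pm e^{k^2}x)$, which is unbounded in $k$ for every $a>0$.
\end{example}

\small
\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, P.~Vogel, \textsl{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995) 883--927.

\bibitem[DJ]{DJ} B.~Durhuus, T.~J\'onsson, \textsl{Classification and construction of unitary topological field theories in two dimensions}, J.~Math.\ Phys.\ 35 (1994) 5306--5313.

\bibitem[EN]{EN} K.-J.~Engel, R.~Nagel, \textsl{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

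\bibitem[FK+]{FK} M.~Freedman, A.~Kitaev, C.~Nayak, J.~Slingerland, K.~Walker, Z.~Wang, \textsl{Universal manifold pairings and positivity}, Geom.\ Topol.\ 9 (2005) 2303--2317.

\bibitem[GK]{GK} E.~Getzler, M.~Kapranov, \textsl{Modular operads}, Compositio Math.\ 110 (1998) 65--126.

\bibitem[GR]{GR} B.~Gripaios, O.~Randal-Williams, \textsl{TQFTs do not detect the Milnor sphere}, arXiv:2601.20828.

\bibitem[Ke]{Ke} T.~Kerler, \textsl{On the connectivity of cobordisms and half-projective TQFT's}, arXiv:q-alg/9603017.

\bibitem[Po]{Po} L.~Poinsot, \textsl{Hilbertian Frobenius algebras}, arXiv:2003.04149.

\bibitem[RS]{RS} I.~Runkel, L.~Szegedy, \textsl{Area-dependent quantum field theory with defects}, arXiv:1807.08196. Our numbering refers to this version. The part without defects appeared in Commun.\ Math.\ Phys.\ 381 (2021) 83--117.

\bibitem[Sa]{Sa} S.~Sawin, \textsl{Direct sum decompositions and indecomposable TQFT's}, arXiv:q-alg/9505026.

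\bibitem[Si]{Si} B.~Simon, \textsl{Trace Ideals and Their Applications}, 2nd ed., Amer.\ Math.\ Soc., 2005.

\bibitem[We]{We} R.~Wedeen, \textsl{Volume-dependent field theories}, arXiv:2402.06691.

\end{thebibliography}

\end{document}
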